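# The multiphoton exchange potentials of constraint theory beyond the eikonal approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The $n$-photon exchange potential of two spinless particles is studied in the classical limit, for every $n$ and with its exact dependence on the masses and the energy. Scalar and vector photons with time-symmetric propagators are treated together. The potential has the form $V_n(\gamma)(\alpha/r)^n$, where $\gamma$ is the relative Lorentz factor. A finite recursion gives $V_n$ in terms of cyclotomic polylogarithms. The function $V_n$ is regular at threshold, where its Taylor coefficients are rational functions of the masses; this proves a conjecture of Bern et al. For every $n\ge4$ its nearest singularity lies at $\gamma=\cos[\pi/(n-2)]$ and has a triple pole as its leading term, whose coefficient is found in closed form. The formula reproduces the poles of the known three- and four-loop results and gives those of all higher orders. The poles accumulate at threshold, so no summed potential that is analytic there can be exact.

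## 1. Introduction

In the quasipotential approach and in constraint theory, the relative motion of two relativistic particles obeys a three-dimensional equation with an energy dependent potential. Todorov [1] proposed for this potential a minimal substitution rule, which Crater and Van Alstine [2] extended to scalar interactions. Jallouli and Sazdjian [3] examined these rules through the multiphoton exchange diagrams. With an eikonal approximation they found that $n$ photons give a leading term proportional to $(\alpha/r)^n$. They summed these terms and obtained potentials compatible with the substitution rules. The approximation was checked for $n=2$ only, and it discards the velocity dependent terms.

Exact results have since been obtained, one order at a time, for the classical scattering angle in electrodynamics. The second order is due to Westpfahl [4], and the third to Saketh et al. [5] and Bern et al. [6]. Bern, Herrmann, Roiban, Ruf, Smirnov, Smirnov and Zeng [7] calculated the potential-photon contributions of orders $\alpha^4$ and $\alpha^5$, the latter from 1536 four-loop diagrams. They found cyclotomic polylogarithms at fifth order, and conjectured that the velocity expansion is free of transcendental constants at all orders. They also noticed singularities at $\gamma=0,\pm\frac12$ and asked what becomes of them for bound states. Bini and Damour [8] obtained the first terms of the velocity expansion at order $\alpha^6$ from Schild's circular orbits [9]. To our knowledge, the exact energy dependence for arbitrary masses has not been analyzed beyond $n=5$.

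Here we treat all values of $n$, in three stages. We first give a recursion for the potential and determine the class of functions it produces. We then show that the potential is regular at threshold. This establishes, in the classical limit and without approximation, the power law of Ref. [3], and it proves the conjecture of Ref. [7]. Finally, we locate the singularity nearest to threshold and calculate its leading coefficient.

The method is an iteration of the equations of motion, as in Refs. [4,5]. The variable that removes the square roots was used at low orders in Ref. [5], and iterated integrals for a test particle appear in Ref. [10]. What allows us to reach all orders is that retardation acts on the logarithm of this variable as a constant shift, and that the accumulated shifts can be counted. The threshold argument relies on the order reduction of Damour and Schäfer [11].

Section 2 defines the potential and states the results. The recursion is set up in Sec. 3 and applied in Sec. 4. Section 5 deals with the threshold. Sections 6 and 7 isolate and evaluate the most singular diagrams, and Sec. 8 compares the outcome with earlier work. Two appendices contain auxiliary calculations.

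## 2. The two-body potential in the classical limit

We use the metric $(-+++)$. For masses $m_1,m_2$ and incoming velocities $u_1,u_2$ we put

$$\gamma=-u_1\!\cdot u_2=\cosh\eta,\qquad s=\sinh\eta,\qquad x=e^{-\eta},$$

$$E^2=m_1^2+m_2^2+2m_1m_2\gamma,\qquad p=\frac{m_1m_2s}{E}.\tag{2.1}$$

We also write $M=m_1+m_2$, $\mu=m_1m_2/M$, $\nu=\mu/M$ and $h=E/M$. In the c.m. frame, the classical limit of the constraint theory eigenvalue equation is

$$\mathbf k^2+V=p^2,\qquad V=\sum_{n\ge1}V_n(\gamma)\Big(\frac\alpha r\Big)^n,\tag{2.2}$$

where $\mathbf k$ is the relative momentum. The potential must reproduce the on-shell amplitude, which classically means the scattering angle. We choose the representation in which $V$ does not depend on $\mathbf k$; the $V_n$ are then unique.

As in Ref. [3], radiative corrections are left out. As in Refs. [7,8], only potential photons are kept. The classical limit of the exchange diagrams is then the dynamics of the Fokker action [12,8], which we take as our starting point:

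$$S=-\sum_a m_a\!\int\!\sqrt{-\dot z_a^2}\,d\tau_a+\alpha S_I,\qquad S_I=\iint w\,\delta(R^2)\,d\tau_1d\tau_2 .\tag{2.3}$$

Here $R=z_1-z_2$, and $\alpha>0$ corresponds to attraction. The two interactions are distinguished by $w$ and by a sign $\sigma$:

$$w=\sqrt{\dot z_1^2\dot z_2^2},\ \ \sigma=+1\ \ \text{(scalar)};\qquad w=-\dot z_1\!\cdot\dot z_2,\ \ \sigma=-1\ \ \text{(vector)}.$$

In proper time the equations of motion are $m_a\ddot z_a=\alpha F_a$, with $F_a=\delta S_I/\delta z_a$:

$$F_1=\int d\tau_2\,2Rw\,\delta'(R^2)-\frac{d}{d\tau_1}\int d\tau_2\,\frac{\partial w}{\partial\dot z_1}\,\delta(R^2),\tag{2.4}$$

and similarly for $F_2$. Reparametrization invariance gives $F_a\cdot\dot z_a=0$, so that $\dot z_a^2=-1$ is preserved. All series in $\alpha$ are understood as formal series.

Let $b$ be the impact parameter, $\chi$ the deflection angle and $Q$ the transverse impulse:

$$\chi=\sum_n\chi_n\Big(\frac\alpha b\Big)^n,\qquad Q=p\sin\chi=\sum_nQ_n\Big(\frac\alpha b\Big)^n .$$

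The potential follows from Firsov's inversion formula [13,14],

$$\ln\frac{|\mathbf k|}{p}=\frac1\pi\int_\ell^\infty\frac{\chi(b)\,db}{\sqrt{b^2-\ell^2}},\qquad \ell=\frac{r|\mathbf k|}{p}.$$

Its right-hand side equals $\varphi(\alpha/\ell)$, where

$$\varphi(z)=\sum_n\kappa_n\chi_nz^n,\qquad\kappa_n=\frac{\Gamma(n/2)}{2\sqrt\pi\,\Gamma((n+1)/2)}.$$

Lagrange inversion gives $V_2=-2p^2\kappa_2\chi_2$ and, for $n\neq2$,

$$V_n=\frac{2p^2}{n-2}\,[z^n]\,e^{-(n-2)\varphi(z)},\tag{2.5}$$

where $[z^n]$ extracts the coefficient of $z^n$. In particular,

$$V_n=-2\kappa_n\,p\,Q_n+\big(\text{polynomial in }Q_1,\dots,Q_{n-1},\,p^{\pm1}\big).\tag{2.6}$$

For $n\ge3$ we define

$$N=n-2,\qquad\beta=\pi/N,\qquad\gamma_n=\cos\beta .$$

We shall prove the following statements, for both interactions and all positive masses.

**(A)** $V_n$ is a finite sum of iterated integrals of the forms

$$d\ln x,\qquad d\ln(1\pm x^k),\quad1\le k\le n-2,\tag{2.7}$$

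with coefficients rational in $x$ and $E$. Their weight (number of integrations) is at most $2n-1$. Such integrals are cyclotomic polylogarithms [15].

**(B)** $V_n$ is holomorphic in the $\gamma$ plane cut along $(-\infty,\gamma_n]$. Its Taylor coefficients at $\gamma=1$ are rational functions of $m_1,m_2$ with rational coefficients.

**(C)** For $n\ge4$ and $\gamma\downarrow\gamma_n$,

$$V_n=-\sigma^n\,\frac{\sqrt\pi\,\Gamma(n/2)}{\Gamma((n-1)/2)}\,\frac{m_1m_2\,\mathcal M_n}{E(\gamma_n)}\,\frac{A_n}{(\gamma-\gamma_n)^3}+O\big((\gamma-\gamma_n)^{-2}\big),\tag{2.8}$$

where

$$A_n=\frac{\sin^3\!\beta\,\sinh^2\!\big(N\operatorname{arsinh}\sin\beta\big)}{N^6},\qquad\mathcal M_n=\begin{cases}2\,(m_1m_2)^{-(n-1)/2},&n\text{ odd},\\[2pt] M\,(m_1m_2)^{-n/2},&n\text{ even}.\end{cases}\tag{2.9}$$

## 3. Perturbation theory calculation of the trajectories

Let $e$ be a unit vector orthogonal to $u_1$ and $u_2$. We write

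$$z_1=be+u_1\tau_1+\xi_1,\qquad z_2=u_2\tau_2+\xi_2,\qquad\xi_a=\sum_{j\ge1}\alpha^j\xi_a^{(j)} .$$

We set $b=1$, except when differentiating with respect to $b$. The partner of particle $a$ is denoted by $a'$.

On the straight lines the squared separation is

$$R_0^2=\rho^2-(\tau_2-\gamma\tau_1)^2,\qquad\rho^2=1+s^2\tau_1^2 .$$

With $\Delta=R^2-R_0^2$, Taylor's formula gives, for any function $f(\tau_1,\tau_2)$,

$$\int d\tau_2\,f\,\delta^{(l)}(R^2)=\sum_{k\ge0}\frac1{k!}\Big(\frac1{2\rho}\frac\partial{\partial\rho}\Big)^{k+l}\sum_\pm\Big[\frac{\Delta^kf}{2\rho}\Big]_{\tau_2=\gamma\tau_1\pm\rho}.\tag{3.1}$$

The derivatives are taken at fixed $\tau_1$. Since $\Delta=O(\alpha)$, the sum is finite at each order.

On both worldlines we introduce the variable $\theta$ by $\tau=\sinh\theta/s$. Then

$$\rho=\cosh\theta,\qquad\gamma\tau\pm\rho=\frac{\sinh(\theta\pm\eta)}s,\qquad\frac d{d\tau}=\frac s{\cosh\theta}\,\partial_\theta .\tag{3.2}$$

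The advanced and retarded times are thus reached by the shifts $\theta\to\theta\pm\eta$.

Let $\mathcal Pf$ be the primitive of $f$ in $\theta$ whose expansion at $\theta\to-\infty$ has no constant term. If $F_a^{(j)}$ is the coefficient of $\alpha^j$ in $F_a$, the equations of motion are solved by

$$\xi_a^{(j)}=\frac1{m_a}\,\mathcal P\Big[\frac{\cosh\theta}s\,\mathcal P\Big(\frac{\cosh\theta}s\,F_a^{(j-1)}\Big)\Big].\tag{3.3}$$

Equations (2.4) and (3.1)–(3.3) form a closed recursion.

To describe its output, let $I$ be an interval of integers, of length $|I|=\max I-\min I$. Let $\mathcal H_I$ be the smallest algebra that is closed under $\partial_\theta$ and $\mathcal P$ and contains

$$e^{\pm\theta},\qquad\frac1{\cosh(\theta+k\eta)}\ \ (k\in I),\qquad\eta,\quad e^{\pm\eta},\quad1/s .$$

Vectors are expanded along $e,u_1,u_2$. We denote by $\operatorname{fp}\!\int f\,d\theta$ the constant term of $\mathcal Pf$ at $\theta\to+\infty$. It equals the ordinary integral when the latter converges.

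The following properties are proved in Appendix A. In them, holomorphy is meant up to the explicit powers of $1/s$.

(i) Each $f\in\mathcal H_I$ is holomorphic in the tube $|\mathrm{Im}(\theta+k\eta)|<\pi/2$, $k\in I$. For $\mathrm{Re}\,\theta\to\pm\infty$ it has convergent expansions $\sum_{j\le j_0}e^{\pm j\theta}P_j^\pm(\theta)$, where the $P_j^\pm$ are polynomials of bounded degree. Their coefficients, which we call asymptotic coefficients, are holomorphic for $|I|\,|\mathrm{Im}\,\eta|<\pi$. So is $\operatorname{fp}\!\int f\,d\theta$.

(ii) If $f\in\mathcal H_I$, then $f(\theta\pm\eta)\in\mathcal H_{I\pm1}$.

(iii) $\operatorname{fp}\!\int f\,d\theta$ is a finite sum of iterated integrals of $d\ln x$ and $d\ln(1\pm x^k)$, with $k\le\max(|I|,1)$. The coefficients are rational in $x$, with poles only at $x=0$ and at roots of unity. Each operation $\mathcal P$ raises the weight by at most one.

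We now check the boundary conditions. Say that a function has degree $d$ if it is $O(|\tau|^d)$ up to logarithms. By (i), $d/d\tau$ lowers the degree by one. If the lower orders of $\xi_a$ have degree 1, then $R$, $\Delta$ and $w$ have degrees 1, 2 and 0. Equation (3.1) then gives degree $-2$ to every contribution to $F_a$. Hence $\xi_a^{(j)}$ has degree 1, and $\dot\xi_a^{(j)}$ vanishes at $-\infty$ and has a limit at $+\infty$.

The component $e\cdot F_a$ is linear in $e\cdot R$ or $e\cdot\dot z$. The same induction gives it degree $-3$ in the far past, so $e\cdot\xi_a\to0$ there. Thus $u_a$ and $b$ are the true incoming data. The logarithmic Coulomb drift is contained in the polynomials $P_j^\pm$ and needs no regulator.

We next count the shifts. Expand the recursion by multilinearity, and separate the two signs in Eq. (3.1) beyond first order. This writes $\xi_a^{(j)}$ as a finite sum of *terms*. We claim that each term belongs to some $\mathcal H_I$ with

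$$0\in I,\qquad|I|\le j-1.\tag{3.4}$$

For $j=1$ we have $I=\{0\}$. A term of order $j\ge2$ is built from $l$ terms of $\xi_a$ and $l'$ terms of $\xi_{a'}$, whose orders $j_i$ add up to $j-1$. The first $l$ intervals contain 0. The other $l'$ are all shifted by the same amount $\pm1$, and so they contain that point.

Powers of $1/\rho$ involve only the index 0. Derivatives along the source introduce $1/\cosh(\theta\pm\eta)$ only if $l'>0$, because the unperturbed source is linear in its proper time. Therefore

$$|I|\le\sum_i(j_i-1)+[l'>0]=j-1-l-l'+[l'>0],\tag{3.5}$$

where the bracket is 1 if the condition holds and 0 otherwise. This proves Eq. (3.4).

The value $j-1$ requires $l=0$ and $l'=1$, with a source term of maximal length that extends in the direction of the shift. By induction, only two terms can reach it. Both are chains of linear responses starting from the first-order deflection: one is retarded at every step, the other advanced at every step.

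## 4. The $n$-photon exchange potential

The total derivative in Eq. (2.4) does not contribute to the impulse, since it acts on a function of degree $-1$. Therefore

$$Q=-\alpha\iint2(e\cdot R)\,w\,\delta'(R^2)\,d\tau_1d\tau_2=-\alpha\,DS_I,\tag{4.1}$$

where $D=\partial/\partial b$ is taken at fixed $\tau_a$ and, in this formula, at fixed functions $\xi_a$.

Each term of the expansion of Eq. (4.1) may be integrated in either order. To see this, insert smooth cutoffs at $|\tau_a|\sim\Lambda$. After one integration the integrand has degree $-2$, and derivatives of the cutoffs contribute $O(1/\Lambda)$ up to logarithms. The same argument shows that the two impulses are opposite, so that the collision is elastic.

A term of $Q_n$, with $n\ge2$, contains $l$ terms of $\xi_1$ and $l'$ terms of $\xi_2$, of total order $n-1$. If $l=0$ we integrate first over $\tau_1$; otherwise we integrate first over $\tau_2$. The remaining integrand belongs to some $\mathcal H_I$, and the counting of Eq. (3.5) gives

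$$|I|\le n-1-l-l'+[\,l>0\text{ and }l'>0\,]\le n-2.\tag{4.2}$$

The recursion uses two primitives per order and Eq. (4.1) uses one more, so the weight is at most $2(n-1)+1$. Property (iii) and Eq. (2.5) now prove statement (A).

By property (i), $Q_n$ is holomorphic in the strip $|\mathrm{Im}\,\eta|<\beta$, apart from a pole at $\eta=0$. It is also odd in $\eta$. Indeed, the substitution $\eta\to-\eta$, $u_a\to-u_a$ at fixed $\theta$ reverses $\tau$, interchanges the two signs in Eq. (3.1) and leaves the recursion invariant. Hence $e\cdot\xi_a$ is even and $e\cdot\dot\xi_a$ is odd.

Since $p$ is odd too, $V_n$ is even in $\eta$. It is therefore a single-valued function of $\gamma$ near the segment $(\gamma_n,1]$, with at most a pole at $\gamma=1$.

The rest of the cut plane, $\gamma\notin(-\infty,1]$, corresponds to the disc $|x|<1$ slit along $(-1,0]$. This domain is simply connected. It contains no singularity of the forms (2.7) or of the rational coefficients, and no zero of $E^2$. Thus $V_n$ is holomorphic outside $(-\infty,\gamma_n]$, except possibly at threshold.

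## 5. Regularity at threshold

At fixed $\theta$, the functions $\xi_a^{(j)}$ and their asymptotic coefficients are meromorphic at $\eta=0$, and the retardation is of order $\eta$. Their Laurent series therefore solve the equations obtained by Taylor expansion in the retardation. These equations derive from the Lagrangian [16]

$$\mathcal L=-\sum_am_a\sqrt{1-\mathbf v_a^2}+\alpha\sum_{k\ge0}\frac1{(2k)!}\,\partial_{t'}^{2k}\Big[W\,|\mathbf x_1(t)-\mathbf x_2(t')|^{2k-1}\Big]_{t'=t}.\tag{5.1}$$

Here $W=1-\mathbf v_1(t)\cdot\mathbf v_2(t')$ for the vector interaction, and $W=[(1-\mathbf v_1^2(t))(1-\mathbf v_2^2(t'))]^{1/2}$ for the scalar one.

We order $\mathcal L$ in powers of $1/c$, counting $v^2$ and $\alpha/r$ alike. The lowest order is the Coulomb Lagrangian. Each higher order is a polynomial with rational coefficients in $\mathbf x_1-\mathbf x_2$, $1/r$ and the time derivatives of the $\mathbf x_a$. We bring this Lagrangian to the form (2.2) by operations that preserve rationality.

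The higher derivatives are removed first, as in Ref. [11]. Let $\boldsymbol{\mathcal E}_a$ be $m_a\ddot{\mathbf x}_a$ minus the Coulomb force. At the lowest order that still contains higher derivatives, express them through $\boldsymbol{\mathcal E}_a$ and its derivatives. After integration by parts, this order consists of an ordinary Lagrangian and a term $\sum_a\boldsymbol{\mathcal E}_a\cdot\delta\mathbf x_a$. A shift of the positions by $\delta\mathbf x_a$ cancels that term and otherwise changes only higher orders.

By dimensional analysis, $\delta\mathbf x_a$ is $\alpha$ divided by a mass, times a polynomial in dimensionless quantities such as $\mathbf v_a$, $r\dot{\mathbf v}_a$ and the unit separation vector. On a scattering solution in the c.m. frame it tends to a constant vector along the asymptotic direction of motion. It therefore changes neither $b$ nor the asymptotic velocities.

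A Legendre transformation then gives, at zero total momentum,

$$H=\sum_a\sqrt{m_a^2+\mathbf k^2}+\sum_{n\ge1}\Big(\frac\alpha r\Big)^nH_n(\mathbf k^2,k_r^2).$$

The $H_n$ are formal power series with coefficients in $\mathbb Q(m_1,m_2)$. Only even powers of the radial momentum $k_r$ occur, by time reversal.

The dependence on $k_r$ is removed with the Poisson bracket

$$\big\{r^{1-n}k_r^{2j-1}(\mathbf k^2)^l,\tfrac12\mathbf k^2\big\}=\frac{(\mathbf k^2)^l}{r^n}\Big[(2-n-2j)\,k_r^{2j}+(2j-1)\,\mathbf k^2k_r^{2j-2}\Big].\tag{5.2}$$

For $n,j\ge1$ the first coefficient is a nonzero integer. At each order in $1/c$, the corresponding canonical transformations eliminate all powers of $k_r^2$, if one proceeds by increasing $n$ and decreasing $j$. They preserve the angular momentum and the asymptotic momenta.

We are left with an equation $H(\mathbf k^2,\alpha/r)=E$, in which $\partial H/\partial\mathbf k^2=1/(2\mu)$ at the origin. Its solution for $\mathbf k^2$ is a power series in $\alpha/r$ and $\gamma-1$ with coefficients in $\mathbb Q(m_1,m_2)$. It has the form (2.2) and gives the same angle as the action (2.3). By the uniqueness expressed in Eq. (2.5), its coefficients are the Laurent series of the $V_n$. These series thus have no negative powers, which completes the proof of (B).

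Two consequences follow. First, the leading part of the $n$-photon exchange potential is $V_n(1)(\alpha/r)^n$, and the remainder is smaller by a factor $\gamma-1$. This is the structure found in Ref. [3] and noted at low orders in Ref. [8].

Second, by Eq. (2.5), $\kappa_n\chi_n$ is a polynomial with rational coefficients in the $V_k/p^2$. The number $\kappa_n$ is rational for odd $n$, and is a rational multiple of $1/\pi$ for even $n$. Hence the velocity expansion of $\chi_n$ contains no transcendental constant, apart from an overall factor $\pi$ when $n$ is even. This is the property conjectured in Ref. [7].

## 6. Reduction to the zigzag diagrams

From now on $n\ge4$. We write $\equiv$ for equality up to functions that extend holomorphically to $\eta=i\beta$. By property (i), all terms of $Q_n$ of length less than $N$ are negligible in this sense.

In Eq. (4.2), the length $N$ requires $(l,l')=(1,0)$, $(0,1)$ or $(1,1)$. The factors must be the chains found in Sec. 3, and in the last case they must extend in opposite directions. The resulting diagrams are zigzags, in which a signal passes back and forth between the two particles.

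Let $F_0$ be the force evaluated on the straight lines. Let $K$ and $\bar K$ be the linear responses of the retarded and advanced parts of $F_a$ to $\xi_{a'}$. Both come from the mixed second derivative of $S_I$, so $\bar K$ is the formal transpose of $K$.

We number the inner vertices of the zigzag by $k=0,\dots,N$. They lie alternately on the two particles, starting from $a_0=1$ or $2$, and $m_{(k)}$ is the mass at vertex $k$. With $L=m_{(k)}\,d^2/d\tau^2$, inverted as in Eq. (3.3), the two chains are

$$Ly_0=F_0,\quad Ly_{k+1}=Ky_k;\qquad L\bar y_N=F_0,\quad L\bar y_k=\bar K\bar y_{k+1}.\tag{6.1}$$

We have $y_k\in\mathcal H_{[-k,0]}$ and $\bar y_k\in\mathcal H_{[0,N-k]}$. Putting $\langle X,Y\rangle=\operatorname{fp}\!\int X\cdot Y\,d\tau$, we obtain from Eq. (4.1)

$$Q_n\equiv-\sum_{a_0}T,\qquad T=\langle\bar y_0,DF_0\rangle+\sum_{k=0}^{N-1}\langle\bar y_{k+1},(DK)y_k\rangle+\langle DF_0,y_N\rangle.\tag{6.2}$$

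For general $b$ the chains are $b^{-k}y_k(\tau/b)$ and $b^{k-N}\bar y_k(\tau/b)$. This defines $Dy_k$ and $D\bar y_k$; for instance, $Dy_k=-(k+\tau\partial_\tau)y_k$ at $b=1$.

We wish to integrate by parts in Eq. (6.2). Transposing $L$, $K$ or $DK$ involves total derivatives and a shift of $\theta$. Under the finite part integral, these leave boundary terms that are bilinear in the asymptotic coefficients of the two factors, with elementary coefficients. We must check that these asymptotic coefficients are holomorphic at $\eta=i\beta$.

Property (i) ensures this for all the chains except $y_N$ and $\bar y_0$. The asymptotic coefficients of $y_N$ are determined by those of $y_{N-1}$ and by two integration constants. These constants are given by $\langle c+c'\tau,Ky_{N-1}\rangle$, with constant vectors $c,c'$. We may transpose $K$ here, since $y_{N-1}$ has length $N-1$:

$$\langle c+c'\tau,Ky_{N-1}\rangle\equiv\langle\bar K(c+c'\tau),y_{N-1}\rangle .$$

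A source that is linear in its proper time produces no shifted pole, so $\bar K(c+c'\tau)\in\mathcal H_{\{0\}}$. The last integrand therefore has length $N-1$, and its integral is holomorphic at $i\beta$. The same argument applies to $\bar y_0$, and the result extends to $Dy_k$ and $D\bar y_k$. All boundary terms can thus be dropped.

We now differentiate Eqs. (6.1) with respect to $b$. At one end of the chain,

$$\langle\bar y_0,DF_0\rangle=\langle\bar y_0,LDy_0\rangle\equiv\langle\bar K\bar y_1,Dy_0\rangle\equiv\langle\bar y_1,KDy_0\rangle .$$

Adding the term $k=0$ of Eq. (6.2) gives $\langle\bar y_1,LDy_1\rangle$.

At the other end, $\langle DF_0,y_N\rangle=\langle LD\bar y_N,y_N\rangle$. For $k=N-1,\dots,1$ we have successively

$$\langle LD\bar y_{k+1},y_{k+1}\rangle+\langle\bar y_{k+1},(DK)y_k\rangle\equiv\langle D(\bar K\bar y_{k+1}),y_k\rangle=\langle LD\bar y_k,y_k\rangle .$$

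Hence

$$T\equiv\langle\bar y_1,LDy_1\rangle+\langle LD\bar y_1,y_1\rangle\equiv-m_{(1)}\operatorname{fp}\!\int D(\dot{\bar y}_1\cdot\dot y_1)\,d\tau .$$

On this product $D$ acts as $-(n+\tau\partial_\tau)$. A last integration by parts yields

$$Q_n\equiv-(n-1)\sum_{a_0}m_{(1)}\,\langle\dot{\bar y}_1,\dot y_1\rangle.\tag{6.3}$$

## 7. The leading singularity

We attach to particle $a$ the orthonormal vectors $e_a$ and $f_a$, where $e_1=-e_2=e$ and $f_a=(\gamma u_a-u_{a'})/s$. The force on the straight lines and a polarization vector $\varepsilon_a$ are given by

$$\text{scalar:}\qquad F_0=-\frac{e_a+\gamma f_a\sinh\theta}{\cosh^3\theta},\qquad\varepsilon_a(\theta)=e_a+f_a\sinh\theta,$$

$$\text{vector:}\qquad F_0=-\frac{\gamma e_a+f_a\sinh\theta}{\cosh^3\theta},\qquad\varepsilon_a(\theta)=f_a-e_a\sinh\theta.\tag{7.1}$$

For a field point $\theta$ and a source point $\theta'=\theta-\eta$, the response to a chain function is

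$$Ky=\frac{\sigma}{2\cosh^3\theta}\;\varepsilon_a(\theta')\,\big[\varepsilon_{a'}(\theta)\cdot\ddot y(\theta')\big]+\big(\text{terms in }y,\dot y\big).\tag{7.2}$$

The same formula holds for $\bar K$ with $\theta'=\theta+\eta$. All its coefficients are regular where $\cosh\theta\ne0$. These expressions are derived in Appendix B.

We let $\eta$ approach $i\beta$ from below along the imaginary axis. Let $\theta_k=\theta_0+k\eta$ be the value of $\theta$ at vertex $k$, and put

$$\zeta=\theta_0+\frac{i\pi}2,\qquad\lambda=N\eta-i\pi,\qquad\text{so that}\qquad\theta_N-\frac{i\pi}2=\zeta+\lambda .$$

In Eq. (6.3), $y_1$ is singular at $\zeta=0$ and $\bar y_1$ at $\zeta=-\lambda$. The contour may be taken as $\mathrm{Im}\,\zeta=|\lambda|/2$, and it is pinched as $\lambda\to0$.

All the other points $\theta_k=\pm i\pi/2$ stay at a finite distance from the contour. Away from the pinch, $y_1$ and $\bar y_1$ and their expansions at infinity remain regular. That part of the integral is therefore bounded.

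At the pinch we have

$$C_k:=\cosh\theta_k=\sin k\beta,\qquad\sinh\theta_k=-i\cos k\beta .$$

The $C_k$ do not vanish for $1\le k\le N-1$. The accelerations $\ddot y_0$ and $\ddot{\bar y}_N$ have triple poles. At each step of a chain, only the acceleration term of Eq. (7.2) transmits a triple pole; the other terms are less singular by at least one power. Consequently

$$\ddot y_1=\frac Y{\cosh^3\theta_0}+O(\zeta^{-2}),\qquad\ddot{\bar y}_1=\frac{\bar Y}{\cosh^3\theta_N}+O\big((\zeta+\lambda)^{-2}\big).\tag{7.3}$$

These estimates hold uniformly in half-discs on the regular side of each singular point, so they can be integrated.

We need the product $Y\cdot\bar Y$ at the pinch. The two ends of the zigzag supply the factors

$$\cosh^3\theta_0\;\varepsilon(\theta_1)\cdot F_0(\theta_0),\qquad\cosh^3\theta_N\;\varepsilon(\theta_{N-1})\cdot F_0(\theta_N).$$

By Eqs. (7.1), both equal $-\sin^2\beta$ for the scalar interaction. They equal $i\sin^2\beta$ and $-i\sin^2\beta$ for the vector interaction. In either case their product is $\sin^4\beta$.

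Each vertex $k=1,\dots,N-1$ supplies the contraction

$$\varepsilon(\theta_{k-1})\cdot\varepsilon(\theta_{k+1})=1+\sinh\theta_{k-1}\sinh\theta_{k+1}=\sin^2k\beta+\sin^2\beta .$$

This is the angular factor of Thomson scattering, continued to imaginary rapidity. It is strictly positive.

Equation (7.2) is used once in $y_1$ and $N-1$ times in $\bar y_1$. Collecting the factors, we find

$$m_{(1)}C_1^3\,Y\cdot\bar Y=\Big(\frac\sigma2\Big)^N\frac{\sin^4\beta}{\prod_{k=0}^Nm_{(k)}}\;\prod_{k=1}^{N-1}\frac{\sin^2k\beta+\sin^2\beta}{\sin^3k\beta}.\tag{7.4}$$

Define $\psi$ by $\sinh\psi=\sin\beta$. We use the identity $\prod_{k=0}^{N-1}\sin(z+k\beta)=2^{1-N}\sin Nz$ at $z\to0$, and its squared modulus at $z=i\psi$:

$$\prod_{k=1}^{N-1}\sin k\beta=\frac N{2^{N-1}},\qquad\prod_{k=1}^{N-1}\big(\sin^2k\beta+\sin^2\beta\big)=\frac{\sinh^2N\psi}{4^{N-1}\sin^2\beta}.$$

The sum of $1/\prod_km_{(k)}$ over the two values of $a_0$ is $\mathcal M_n$. Hence

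$$\sum_{a_0}m_{(1)}C_1^3\,Y\cdot\bar Y=\sigma^n\mathcal M_n\,\frac{\sin^2\beta\,\sinh^2N\psi}{2N^3}.\tag{7.5}$$

Near the pinch, $\cosh\theta_0\simeq-i\zeta$, $\cosh\theta_N\simeq i(\zeta+\lambda)$ and $d\tau\simeq(C_1/s)\,d\zeta$. Integrating Eqs. (7.3) once gives

$$\dot y_1=\frac{iC_1}{2s}\frac Y{\zeta^2}+O(\zeta^{-1}),\qquad\dot{\bar y}_1=-\frac{iC_1}{2s}\frac{\bar Y}{(\zeta+\lambda)^2}+O\big((\zeta+\lambda)^{-1}\big).$$

The contour passes above $0$ and below $-\lambda$, so that

$$\int\frac{d\zeta}{\zeta^2(\zeta+\lambda)^2}=\frac{4\pi i}{\lambda^3}.$$

On the contour, $|\zeta|=|\zeta+\lambda|\ge|\lambda|/2$, and the error terms integrate to $O(\lambda^{-2})$. Therefore

$$\langle\dot{\bar y}_1,\dot y_1\rangle=\frac{i\pi\,C_1^3\,Y\cdot\bar Y}{(s\lambda)^3}+O(\lambda^{-2}).$$

To leading order $s=i\sin\beta$ and $s\lambda=N(\gamma-\gamma_n)$. Equations (6.3) and (7.5) then give

$$sQ_n=\sigma^n\,\frac{(n-1)\pi}2\,\frac{\mathcal M_nA_n}{(\gamma-\gamma_n)^3}+O\big((\gamma-\gamma_n)^{-2}\big).\tag{7.6}$$

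The lower orders $Q_1,\dots,Q_{n-1}$ are holomorphic at $\eta=i\beta$. Substituting Eq. (7.6) in Eq. (2.6), we obtain Eq. (2.8). This proves (C).

The point $x=e^{-i\pi/N}$ is not a zero of $1\pm x^k$ for any $k<N$. The range $k\le n-2$ in (A) thus corresponds to singularities that are really reached at every order.

## 8. Comparison with fixed-order results and with the substitution rules

Let $\chi^{(n)}=p^n\chi_n$ be the coefficient of $(\alpha/J)^n$ in the angle, where $J=pb$. Its leading singularity is that of $p^{n-1}Q_n$. For the vector interaction, Eq. (7.6) gives at $\eta\to i\beta$

$$\chi^{(4)}\simeq-\frac{3\pi\nu}{16h^3\gamma^3},\qquad\chi^{(5)}\simeq\frac{i\pi\nu^2}{16h^4(\gamma-\frac12)^3},\qquad\chi^{(6)}\simeq\frac{15\sqrt2\,\pi\nu^2}{8192\,h^5\big(\gamma-\frac1{\sqrt2}\big)^3}.\tag{8.1}$$

The first two can be tested against Ref. [7], whose coupling $\alpha_{\rm eff}$ is our $-\alpha/J$. In Eq. (9) of that paper, the triple pole of the three-loop angle comes from

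$$-\frac{3\pi}{8h^3}\,\frac\nu{2(\gamma^2-1)}\,\frac{7\gamma^2-1}{\gamma^3}.$$

In Eq. (17) of that paper, the triple pole of the four-loop angle comes from the term $r_2^{(2)}f_2$, which contains

$$-\frac{\nu^2}{30h^4s^4}\,\frac{45\,(1232\gamma^4-1168\gamma^2+287)}{16\,(4\gamma^2-1)^3}\,\ln x .$$

At $\gamma\to0$, and at $\gamma\to\frac12$ with $\ln x=-i\pi/3$, these expressions reduce exactly to the first two entries of Eq. (8.1). For $n=5$ the list (2.7) is also equivalent to the six kernels in Eq. (11) of Ref. [7]. The third entry of Eq. (8.1) is a new five-loop result.

We turn to the substitution rules. Integrating $F_0$ gives $V_1=-2m_1m_2/E$ for the scalar interaction and $V_1=-2m_1m_2\gamma/E$ for the vector one. Since $Q_2\propto1/m_1+1/m_2$, the one-body limit fixes $V_2=\sigma M/E$. The rules of Refs. [1–3] give the same $V_1$, the threshold value $\sigma$ of $V_2$, and $V_n=0$ for $n\ge3$.

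For the vector interaction, the known third-order angle [5,6] and Eq. (2.5) give instead

$$V_3=\frac{(h-1)(h+\gamma+1)}{\mu h(\gamma^2-1)},\qquad V_3(1)=\frac3{2M}.$$

Equation (2.8) shows that, for both interactions and any finite mass ratio, no $V_n$ with $n\ge4$ vanishes identically. The substitution rules therefore receive a correction at every one of these orders. This does not conflict with the $O(\alpha^4)$ spectrum of Ref. [3], which involves only $V_1$ and $V_2(1)$.

No other analytic summation formula can be exact either. By (B) and (C), the Taylor series of $V_n$ at threshold has the radius of convergence

$$1-\cos\frac\pi{n-2}\simeq\frac{\pi^2}{2n^2}\qquad(n\ge4).\tag{8.2}$$

Suppose that a summed potential is holomorphic in $(\alpha/r,\gamma)$ near $(0,1)$, as are those of Ref. [3]. Its coefficients are then holomorphic in a common disc around $\gamma=1$. They can coincide with $V_n$ for only finitely many $n$.

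For $n\ge5$ the poles lie in the bound state region $0<\gamma<1$, at binding energies that behave as $\mu\pi^2/(2n^2)$ for large $n$. The periastron advance is the continuation of $\chi(J)+\chi(-J)$ [14], so its coefficients inherit the poles of even order $n\ge6$. This answers the question of Ref. [7] at the level of the perturbative coefficients: the singularities survive the continuation, and each order adds one closer to threshold. They belong to the expansion in $\alpha$ at fixed energy, and we do not claim that the motion itself is singular there.

## 9. Conclusion

The classical $n$-photon exchange potential can be analyzed for all $n$ without the eikonal approximation. It is obtained by a finite number of shifts, differentiations and one-dimensional integrations, and it never leaves the class of cyclotomic polylogarithms. In particular, no elliptic integral is needed at any order.

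The potential is regular at threshold, with rational Taylor coefficients. This supports the local form $(\alpha/r)^n$ of the leading terms. The replacement of $V_n$ by its threshold value is, however, not uniform in $n$: the zigzag diagrams produce a triple pole at $\gamma=\cos[\pi/(n-2)]$, with the coefficient (2.8).

We have not written out the complete functions $V_n$ for $n\ge6$, nor summed the series in $\alpha$, and we do not claim that the weight bound is optimal. Spin, quantum corrections and radiation photons also remain outside the present treatment.

## Appendix A. Properties of the algebras $\mathcal H_I$

We prove (i) by induction on the construction of $f$. It holds for the generators and is preserved by sums, products and derivatives.

To construct $\mathcal Pf$, integrate the expansion at $-\infty$ term by term and omit the constant. At fixed $\eta$ the tube is a horizontal strip, which is nonempty when $|I|\,|\mathrm{Im}\,\eta|<\pi$. The primitive extends holomorphically to this strip.

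At $+\infty$, $\mathcal Pf$ differs from the term-by-term primitive by a constant. This constant is an integral of $f$ along a finite horizontal segment, plus the values of the two integrated series at its ends. It is therefore holomorphic in $\eta$.

The induction also shows that the asymptotic coefficients at $-\infty$ are polynomials in $\eta$, $e^{\pm\eta}$ and $1/s$. It applies equally beyond the strip, if cuts are drawn vertically outward from the poles. This is the continuation used in Sec. 7.

Property (ii) is clear for the generators. A shift commutes with $\partial_\theta$, and it commutes with $\mathcal P$ up to a constant. That constant is formed from $\eta$ and the asymptotic coefficients at $-\infty$, so it belongs to the algebra.

For (iii), put $t=e^\theta$. The generators are rational in $t$, with poles in the set

$$\Sigma=\{0\}\cup\{\pm ix^k:\ k\in I\}.$$

For $c_i\in\Sigma$, define the hyperlogarithms

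$$G(c_1,\dots,c_r;t)=\int_0^t\frac{dt'}{t'-c_1}\,G(c_2,\dots,c_r;t'),\qquad G(0,\dots,0;t)=\frac{\ln^rt}{r!}.$$

Consider their linear combinations with coefficients rational in $t$ and with poles in $\Sigma$. This space is closed under products, by the shuffle relation, and under differentiation. It is closed under integration, by partial fractions and integration by parts, and an integration raises the weight $r$ by at most one [17]. It therefore contains $\mathcal H_I$, with $\eta=-\ln x$ counted as weight one.

The only new denominators are differences of elements of $\Sigma$. These are constant multiples of $x^j$ or of $x^j(1\pm x^k)$, with $k\le|I|$.

The finite part integral is consequently a combination of the constant terms $G_\infty(c_1,\dots,c_r)$ of the hyperlogarithms at $t\to\infty$. Goncharov's formula [17] reads

$$dG(c_1,\dots,c_r;t)=\sum_{i=1}^rG(c_1,\dots,\widehat{c_i},\dots,c_r;t)\;d\ln\frac{c_{i-1}-c_i}{c_{i+1}-c_i}.$$

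Here $c_0=t$ and $c_{r+1}=0$, the hat marks an omitted argument, and differences that vanish identically are dropped.

We differentiate with respect to $x$ and take the constant term at $t\to\infty$. The form $d\ln(t-c_1)$ disappears, and all the others are combinations of $d\ln x$ and $d\ln(1\pm x^k)$. By induction on $r$, $G_\infty$ is a combination of iterated integrals of these forms, of weight at most $r$. This proves (iii).

## Appendix B. The force and its linear response

Put $n_a(\theta)=e_a+f_a\sinh\theta$ and $t_a(\theta)=f_a-e_a\sinh\theta$. We have $u_{a'}=\gamma u_a-sf_a$ and $f_1\cdot f_2=-\gamma$. The null vector from the source point $\theta'=\theta\mp\eta$ to the field point $\theta$ is

$$R=n_a(\theta')\pm u_a\cosh\theta'=-n_{a'}(\theta)\pm u_{a'}\cosh\theta,\tag{B.1}$$

where the upper sign refers to the retarded point.

With $\rho=|R\cdot\dot z_{a'}|$, each of the two points contributes the scalar potential $1/(2\rho)$, or the vector potential $\mathcal A=-\dot z_{a'}/(2\rho)$. In the first case, the force on a straight worldline is the gradient projected orthogonally to $u_a$. In the second it is $(\partial^\mu\mathcal A^\nu-\partial^\nu\mathcal A^\mu)u_{a\nu}$.

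For a straight source, $\rho=\cosh\theta$ and $\partial(1/\rho)=n_{a'}(\theta)/\rho^3$. Adding the two points gives $F_0$ as in Eqs. (7.1).

For a perturbed source, the acceleration $\ddot y$ enters through the gradient of the source time, $\partial\tau'=\mp R/\rho$. The chain functions lie in the plane of $e_{a'}$ and $f_{a'}$, because the forces are orthogonal to $u_{a'}$. The acceleration terms are

$$-\frac{R\cdot\ddot y}{2\rho^3}\,n_a(\theta')\qquad\text{(scalar)},$$

$$\frac{\cosh\theta'}{2\rho^2}\Big[q\pm R\,\frac{q\cdot u_a}{\cosh\theta'}\Big],\qquad q=\ddot y\pm u_{a'}\frac{R\cdot\ddot y}{\rho}\qquad\text{(vector)}.$$

Since $R\cdot\ddot y=-n_{a'}(\theta)\cdot\ddot y$, the first expression is Eq. (7.2) with $\sigma=+1$.

The second vanishes for $\ddot y\propto n_{a'}(\theta)$, because $q$ is then parallel to $R$. For $\ddot y=t_{a'}(\theta)$, the bracket is orthogonal to $u_a$ and to $R$, and is thus proportional to $t_a(\theta')$. Its component along $f_a$ is

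$$-\gamma\mp s\tanh\theta'=-\frac{\cosh\theta}{\cosh\theta'}.$$

As $t_{a'}(\theta)^2=\cosh^2\theta$, this gives Eq. (7.2) with $\sigma=-1$.

## References

[1] I. T. Todorov, Phys. Rev. D 3 (1971) 2351.

[2] H. W. Crater and P. Van Alstine, Ann. Phys. 148 (1983) 57.

[3] H. Jallouli and H. Sazdjian, *The relativistic two-body potentials of constraint theory from summation of Feynman diagrams*, hep-ph/9602241.

[4] K. Westpfahl, Fortschr. Phys. 33 (1985) 417.

[5] M. V. S. Saketh, J. Vines, J. Steinhoff and A. Buonanno, Phys. Rev. Res. 4 (2022) 013127, arXiv:2109.05994.

[6] Z. Bern, J. P. Gatica, E. Herrmann, A. Luna and M. Zeng, JHEP 08 (2022) 131, arXiv:2112.12243.

[7] Z. Bern, E. Herrmann, R. Roiban, M. S. Ruf, A. V. Smirnov, V. A. Smirnov and M. Zeng, Phys. Rev. Lett. 132 (2024) 251601, arXiv:2305.08981. Equation numbers refer to the arXiv version.

[8] D. Bini and T. Damour, *Conservative binary dynamics beyond order $\alpha^5$ in electrodynamics*, arXiv:2410.05257.

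[9] A. Schild, Phys. Rev. 131 (1963) 2762.

[10] C. Cheung, J. Parra-Martinez, I. Z. Rothstein, N. Shah and J. Wilson-Gerow, arXiv:2406.14770.

[11] T. Damour and G. Schäfer, J. Math. Phys. 32 (1991) 127.

[12] A. D. Fokker, Z. Phys. 58 (1929) 386; J. A. Wheeler and R. P. Feynman, Rev. Mod. Phys. 21 (1949) 425.

[13] O. B. Firsov, Zh. Eksp. Teor. Fiz. 24 (1953) 279.

[14] G. Kälin and R. A. Porto, JHEP 01 (2020) 072; JHEP 02 (2020) 120.

[15] J. Ablinger, J. Blümlein and C. Schneider, J. Math. Phys. 52 (2011) 102301.

[16] E. H. Kerner, J. Math. Phys. 3 (1962) 35.

[17] A. B. Goncharov, *Multiple polylogarithms and mixed Tate motives*, math/0103059; F. Brown, Commun. Math. Phys. 287 (2009) 925.
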